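\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A comparison proof of global existence and blow-up\\ for the homogeneous and isotropic\\ Einstein-Vlasov-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calogero and Pankavich showed that homogeneous and isotropic solutions of the Einstein-Vlasov-Fokker-Planck system can be global or blow up in finite time, according to the size of the data. We give a simpler proof, based on two differential inequalities for the scale factor from which the energy density and the pressure are absent. They show, for every sign of the spatial curvature, that a solution is global exactly when the cosmological scalar field stays positive. The three known sufficient conditions for global existence follow from one comparison lemma. We also recover the known asymptotic estimates, several of them in sharper form.
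\end{abstract}

\section{Introduction}
Our aim is to simplify the proof of the global existence and blow-up theorem of Calogero and Pankavich~\cite{CP} for the Einstein-Vlasov-Fokker-Planck system. In this model self-gravitating particles diffuse in momentum and draw energy from a scalar field $\phi$, which takes the place of the cosmological constant. For homogeneous and isotropic solutions, the geometry is described by a scale factor $a(t)$ and a curvature parameter $k\in\{-1,0,1\}$.

The model is due to Calogero~\cite{C}, who also found conditions for recollapse and for unlimited expansion when $k=0$. For a fluid with a linear equation of state the equations reduce to a planar dynamical system, whose phase portrait was obtained in~\cite{ACMS}. Kinetic matter has no equation of state, so this reduction is not available. The kinetic Cauchy problem was treated in~\cite{CP}, with the local theory referred to the work~\cite{ACP} on scalar gravity. The main result of~\cite{CP} relates the lifespan of a solution to the limit of $\phi$ (Theorem~3.5 there) and derives explicit conditions on the data for blow-up and for global existence (Theorems~3.6--3.9). The proof uses moment estimates, a blow-up lemma for a Riccati inequality, and a separate bootstrap argument for each of three global existence conditions. For $k=1$ the criterion in terms of $\phi$ is only partial. We know of no later proof.

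Our argument rests on the relations
\begin{equation}\label{key}
\text{(a)}\ \ 3\ddot a<\phi a,\qquad
\text{(b)}\ \ \frac{d^2}{dt^2}a^2>\frac43\,\phi a^2-2k,\qquad
\text{(c)}\ \ \dot\phi=-\frac{\nu}{a^3},
\end{equation}
where $\nu>0$ is a constant. By (a), a negative value of $\phi$ forces collapse. By (b) and (c), $1/a$ cannot blow up in finite time unless $\phi$ does. These two remarks determine the lifespan for all $k$ at once. Moreover, while $\phi\geq0$ the pair (b), (c) is cooperative: a larger $a$ leaves a larger $\phi$, which in turn accelerates $a^2$. Hence solutions stay above subsolutions, and the three global existence conditions correspond to a square root and two exponentials.

The tools are classical. The use of (a) is Sturm's comparison argument, familiar from singularity theorems with negative cosmological constant~\cite{T}, and the comparison lemma is an instance of Kamke's principle~\cite{K}. The special case $\dot H\geq-2H^2$ of (b), where $H=\dot a/a$, $k\leq0$ and $\phi\geq0$, appears in~\cite{C,CP}. Some short computations are taken over from those papers and are identified where they occur. No result of theirs is assumed.

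Section~\ref{model} recalls the equations and derives~\eqref{key}. Section~\ref{lifespan} proves the main result. In Section~\ref{asym} we obtain the asymptotic behavior, including the passage from decelerated to accelerated expansion.

\section{Formulation of the model}\label{model}
Let $F(t,v)\geq0$ be the particle distribution, a radial function of $v\in\R^3$, and let $\sigma>0$ be the diffusion constant. We write $\eps=\sqrt{a^2+|v|^2}$ and $k_+=\max\{k,0\}$. The system, as derived in~\cite[Section~2]{CP}, is
\begin{subequations}\label{EVFP}
\begin{align}
&\partial_tF=\sigma a\dv\Big(\frac{a^2I+v\otimes v}{\eps}\,\nabla F\Big),\label{FP}\\
&\dot a=Ha,\qquad \dot H=-\frac{\rho+\cP}{2}+\frac{k}{a^2},\label{Hdot}\\
&\dot\phi=-\frac{\nu}{a^3},\qquad \nu=3\sigma N,\label{phidot}\\
&3H^2=\rho+\phi-\frac{3k}{a^2}.\label{constraint}
\end{align}
\end{subequations}
Here $N=\int F\,dv>0$ is the conserved number of particles, and the energy density and pressure are
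\[
\rho=\frac1{a^4}\int F\eps\,dv,\qquad \cP=\frac1{3a^4}\int F\,\frac{|v|^2}{\eps}\,dv.
\]
It is convenient to use also
\[
E=\int F\eps\,dv=a^4\rho,\qquad M=\int\frac F\eps\,dv=a^2(\rho-3\cP).
\]
Since $\eps\geq a$,
\begin{equation}\label{matter}
0<aM\leq N\leq E/a=a^3\rho.
\end{equation}
Equations \eqref{Hdot} and \eqref{constraint} give
\begin{align}
3\ddot a&=3a(\dot H+H^2)=\phi a-\tfrac12(\rho+3\cP)a,\label{ray}\\
\frac{d^2}{dt^2}a^2&=2a^2(\dot H+2H^2)=\tfrac43\phi a^2-2k+\tfrac13M,\label{trace}
\end{align}
and \eqref{key} follows. Differentiating \eqref{constraint} gives the energy balance, in the two equivalent forms
\begin{equation}\label{energy}
\dot E=Ma\dot a+\nu a,\qquad \frac{d}{dt}(a^3\rho)=\nu-3a^3H\cP.
\end{equation}
Finally, as in~\cite{CP}, we have $\dot H\leq ka^{-2}-\frac12Na^{-3}\leq\kappa:=16k_+/(27N^2)$. Thus, with the subscript $0$ denoting initial values,
\begin{equation}\label{upper}
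a(t)\leq a_0\exp\big(H_0t+\tfrac12\kappa t^2\big).
\end{equation}

\section{Lifespan of regular solutions}\label{lifespan}
We keep the data and the solution class of~\cite{CP}. Let $\mathcal L_1=L^2\cap L^1((1+|v|)\,dv)$ and $X=\mathcal L_1\cap H^1$. Initial data consist of a radial $F_0\in X$, with $F_0\geq0$ and $F_0\not\equiv0$, and of positive numbers $a_0,H_0,\phi_0$ satisfying \eqref{constraint}. A \emph{regular solution} on $[0,T)$ attains these data and has the following properties: $F\geq0$ is radial and lies in $C([0,T);\mathcal L_1)\cap C((0,T);X)$; the functions $a>0$, $H$, $\phi$ are $C^1$; and \eqref{EVFP} holds, with \eqref{FP} understood weakly.

We first record the local theory. Its proof is omitted in~\cite{CP}, so we supply one. A reader who takes it for granted can go directly to Section~\ref{crit}.

\begin{Proposition}\label{local}
All initial data launch a unique maximal regular solution, on an interval $[0,\Tm)$. If $\Tm<\infty$, then $\inf_{[0,\Tm)}a=0$.
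\end{Proposition}

We use the following linear result; see~\cite[Theorem~1.1 and Section~4]{ADLO}. Let $V\subset\cH$ be separable Hilbert spaces with dense continuous embedding. Let $B(t):V\to V'$ be given by a form $\mathfrak b_1+\mathfrak b_2$, measurable in $t\in[0,\tau]$. Assume that, uniformly in $t$, $\mathfrak b_1$ is symmetric, bounded and coercive on $V$, and $\mathfrak b_2$ is bounded on $V\times\cH$.
\begin{itemize}
\item[(L1)] (Lions) For $u_0\in\cH$ and $f\in L^2(0,\tau;V')$, the problem $\dot u+Bu=f$, $u(0)=u_0$ has a unique solution in $L^2(0,\tau;V)\cap H^1(0,\tau;V')\subset C([0,\tau];\cH)$. By the usual energy estimate, its norm is at most $C(\|u_0\|_\cH+\|f\|_{L^2(0,\tau;V')})$, where $C$ depends only on $\tau$, the spaces and the bounds on the forms.
\item[(L2)] If also $\mathfrak b_1$ is Lipschitz in $t$, $u_0\in V$ and $f\in L^2(0,\tau;\cH)$, then $u\in C([0,\tau];V)$.
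\end{itemize}

\begin{proof}[Proof of Proposition~\ref{local}]
For radial $F$, equation \eqref{FP} reads $\partial_tF=\dv(c\nabla F)$ with $c=\sigma a\eps$. Put $w=\sqrt{1+|v|^2}$ and
\[
\cH=\{u:wu\in L^2\},\qquad V=\{u\in\cH:w^{3/2}\nabla u\in L^2\}.
\]
The radial bound $|v|F_0\leq C\|F_0\|_{H^1}$ of~\cite{S} and $|v|F_0\in L^1$ give $F_0\in\cH$. Also $\int|u|/w\leq C\|u\|_\cH$, because $w^{-2}\in L^2$. For $R\geq1$ let $\chi_R(v)=\chi(|v|/R)$, where $\chi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\emph{Construction.} Fix $\tau>0$ and $L>1$ with $a_0^2\in(1/L,L)$. Given $y\in C([0,\tau])$, let $a^2$ be $y$ truncated to $[1/L,L]$, and let $\phi=\phi_0-\nu\int_0^ta^{-3}$. Then $c$ is comparable to $w$, and (L1) applies to the form
\[
\int c\nabla u\cdot\nabla(w^2g)=\Big[\int cw^2\nabla u\cdot\nabla g+(u,g)_\cH\Big]+\Big[2\int c\,(v\cdot\nabla u)g-(u,g)_\cH\Big].
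\]
This yields a solution $F$ with datum $F_0$. It is radial by uniqueness, and nonnegative by testing with its negative part. Since $|\partial_ac|\leq Cw$, the energy estimate for a difference of solutions shows that $F(t)\in\cH$ is a Lipschitz function of $y|_{[0,t]}$ in the supremum norm. Hence so is $M(t)=\int F/\eps$. The map suggested by \eqref{trace},
\[
\Gamma y(t)=a_0^2(1+2H_0t)+\int_0^t(t-s)\big(\tfrac43\phi a^2-2k+\tfrac13M\big)(s)\,ds,
\]
therefore satisfies $|\Gamma y_1-\Gamma y_2|(t)\leq C\int_0^t\sup_{[0,s]}|y_1-y_2|\,ds$. A power of $\Gamma$ is a contraction, so $\Gamma$ has a unique fixed point $y\in C^2([0,\tau])$.

\emph{The fixed point is a regular solution until $y$ leaves $(1/L,L)$.} Test the equation for $F$ with $\chi_R$. Since $|\dv(c\nabla\chi_R)|\leq Cw^{-1}\mathbf 1_{|v|\geq R}$, letting $R\to\infty$ gives $\int F=\int F_0$. Next test with $\chi_R\eps$. The functions $\dv(c\nabla(\chi_R\eps))$ are uniformly bounded and tend to $\dv(\sigma av)=3\sigma a$, so $E$ is finite and $\dot E=\frac12M\dot y+\nu a$. Together with \eqref{trace} and \eqref{phidot}, this shows that
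\[
\tfrac34\dot y^2+3ky-\phi y^2-E
\]
has zero derivative. Thus \eqref{constraint} is propagated, and \eqref{Hdot} follows from \eqref{trace}. Continuity of $E$ and Scheff\'e's lemma give continuity of $F$ in $\mathcal L_1$. Applying (L2) to $tF$ gives continuity in $H^1$ for $t>0$.

\emph{Uniqueness and continuation.} Take any regular solution, and let $G$ be the difference between its $F$ and the solution from (L1) with the same $a$. Testing with $\chi_R^2G$ gives
\[
\frac{d}{dt}\int\chi_R^2G^2\leq2\int c|\nabla\chi_R|^2G^2\leq \frac CR\|G\|_{L^2}^2,
\]
so $G=0$. On compact time intervals $a^2$ is therefore the fixed point of $\Gamma$ for large $L$, which proves uniqueness. As $\tau$ and $L$ are arbitrary, $\Tm<\infty$ forces $a$ to leave every compact subset of $(0,\infty)$. By \eqref{upper}, this means $\inf a=0$.
\end{proof}

\subsection{The maximal time of existence}\label{crit}
Since $\phi$ is strictly decreasing, it has a limit $\phi_\infty\geq-\infty$ as $t\to\Tm$. Set
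\[
\phi_m=0\quad\text{if }k\leq0,\qquad\phi_m=\min\Big\{\frac4{N^2},\frac9{4\rho_0a_0^4}\Big\}\quad\text{if }k=1.
\]

\begin{Theorem}\label{main}
Let $k\in\{-1,0,1\}$.
\begin{itemize}
\item[(i)] If $\Tm=\infty$, then $\phi_\infty\geq0$.
\item[(ii)] If $\Tm<\infty$, then $\phi_\infty=-\infty$.
\item[(iii)] If $H>0$ on $[0,\Tm)$, then $\Tm=\infty$.
\item[(iv)] If $\phi_\infty\geq\phi_m$, then $H>\sqrt{(\phi_\infty-\phi_m)/3}$ on $[0,\Tm)$.
\end{itemize}
In particular $\Tm=\infty$ if and only if $\phi_\infty\geq0$. For $k\leq0$, both conditions are equivalent to $H>0$ on $[0,\Tm)$.
\end{Theorem}

\begin{proof}
(i) Suppose $\phi(t_1)=-3\omega^2$ with $\omega>0$, and put $t_2=t_1+\pi/\omega$. By (\ref{key}a) and two integrations by parts,
\[
0>\int_{t_1}^{t_2}(\ddot a+\omega^2a)\sin\big(\omega(t-t_1)\big)\,dt=\omega\big(a(t_1)+a(t_2)\big),
\]
which is impossible.

(ii) Suppose $\phi$ is bounded below. Since $a$ is bounded by \eqref{upper}, integrating (\ref{key}b) gives $a\dot a\geq-C$ for some $C>0$. Then
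\[
\frac{d}{dt}\,\frac1a=-\frac{a\dot a}{a^3}\leq\frac C{a^3}=-\frac C\nu\,\dot\phi.
\]
So $1/a$ is bounded, contrary to Proposition~\ref{local}.

(iii) Here $a\geq a_0$, and Proposition~\ref{local} applies.

(iv) This is the computation of~\cite{CP}. As long as $H\geq0$, \eqref{matter} and \eqref{energy} give $\rho\geq Na^{-3}$ and $\rho\geq E_0a^{-4}$. The maxima of $3x^2-Nx^3$ and $3x^2-E_0x^4$ over $x>0$ are $4/N^2$ and $9/(4E_0)$, so $3ka^{-2}-\rho\leq\phi_m$. By \eqref{constraint}, $3H^2\geq\phi-\phi_m>\phi_\infty-\phi_m\geq0$. Hence $H$ has no first zero, and the bound holds throughout.
\end{proof}

This contains~\cite[Theorem~3.5]{CP}. For $k=1$, global existence was obtained there only under the stronger assumption $\phi_\infty\geq\phi_m$.

\subsection{Conditions on the data for blow-up and global existence}
The blow-up conditions come directly from \eqref{upper}, as in~\cite{C} and~\cite[Theorem~3.6]{CP}.

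\begin{Theorem}\label{blow}
We have $\Tm<\infty$ if $k\leq0$ and $\phi_0<\sigma N/(H_0a_0^3)$, or if $k=1$ and
\[
\phi_0<\frac{9\sigma N^2}{4a_0^3}\sqrt{\frac\pi2}\;e^{x^2}\operatorname{Erfc}(x),\qquad x=\frac{9H_0N}{4\sqrt2}.
\]
\end{Theorem}

\begin{proof}
For a global solution, Theorem~\ref{main}(i) and \eqref{upper} give
\[
\phi_0\geq\nu\int_0^\infty\frac{dt}{a^3}\geq\frac\nu{a_0^3}\int_0^\infty e^{-3H_0t-\frac32\kappa t^2}\,dt.
\]
In each case the last expression equals the stated threshold.
\end{proof}

All the global existence conditions follow from the next lemma.

\begin{Lemma}\label{comp}
Let $b\in C^2([0,\infty))$ be positive, with $b(0)=a_0$ and $\dot b(0)\leq a_0H_0$. Put $\psi(t)=\phi_0-\nu\int_0^tb^{-3}$. If
\[
\psi\geq0\qquad\text{and}\qquad\frac{d^2}{dt^2}b^2\leq\frac43\,\psi b^2-2k\qquad\text{on }[0,\infty),
\]
then $\Tm=\infty$, $a\geq b$ and $\phi\geq\psi$.
\end{Lemma}

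\begin{proof}
Let $u=a^2-b^2$, so that $u(0)=0$ and $\dot u(0)\geq0$. If $u\geq0$ on $[0,t]$, then $\phi(t)\geq\psi(t)\geq0$, and (\ref{key}b) gives
\[
\ddot u(t)>\tfrac43(\phi a^2-\psi b^2)(t)\geq0.
\]
Thus $u$ is positive for small $t>0$, and it is convex and increasing for as long as it is nonnegative. It therefore never returns to zero. Hence $\phi\geq\psi\geq0$ on $[0,\Tm)$, and Theorem~\ref{main}(ii) gives $\Tm=\infty$.
\end{proof}

\begin{Theorem}\label{global}
Let $\ell=(\sigma N/6)^{1/3}$ and $r=\rho_0a_0^2$. The solution is global in each of the following cases.
\begin{itemize}
\item[(i)] $k\leq0$ and $\phi_0\geq3\sigma N/(H_0a_0^3)$. Then $\phi_\infty\geq\phi_0-3\sigma N/(H_0a_0^3)$.
\item[(ii)] $k$ is arbitrary and $\phi_0a_0^2\geq3k_++9\ell^2$. Then $\phi_\infty\geq\phi_0-6\ell^2/a_0^2$.
\item[(iii)] $k=1$, $r\leq3/2$ and $(1+\sigma/H_0)\,r\leq5/2$.
\end{itemize}
\end{Theorem}

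\begin{proof}
For (i) take $b=a_0\sqrt{1+2H_0t}$ in Lemma~\ref{comp}. Then $b^2$ is affine and $\psi$ decreases to $\phi_0-\nu/(H_0a_0^3)\geq0$.

For the other cases take $b=a_0e^{ht}$ with $0<h\leq H_0$. With $z=e^{-ht}$ we have $\psi=\phi_0-\sigma N(1-z^3)/(ha_0^3)$. The lemma applies if $\psi\geq3h^2+3k_+/(2b^2)$, that is, if
\begin{equation}\label{z}
\frac32k_+z^2+\frac{\sigma N}{ha_0}(1-z^3)\leq(\phi_0-3h^2)a_0^2\qquad\text{for }0<z\leq1.
\end{equation}
In case (ii) choose $h=\ell/a_0$, which is at most $H_0$ by \eqref{constraint}. The left side of \eqref{z} is at most $\frac32k_++6\ell^2$, the right side is at least $3k_++6\ell^2$, and $\psi$ tends to $\phi_0-6\ell^2/a_0^2$.

In case (iii) choose $h=H_0$. The right side of \eqref{z} equals $3-r$ by \eqref{constraint}. Since $\frac32z^2\leq\frac12+z^3$ and $N\leq ra_0$, the left side is at most $\frac12+\max\{1,\sigma r/H_0\}$. By hypothesis this is at most $3-r$.
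\end{proof}

Part (i) is Theorem~3.7 of~\cite{CP}. Part (ii) is their Theorem~3.9 at the endpoint $\beta=1$ of its parameter, and it implies the cases $0<\beta<1$ stated there. Part (iii) contains their Theorem~3.8. Indeed, with $s=H_0/(3\sigma)$, that theorem assumes either $s\geq1$ and $r<\frac32$, or $s<1$ and $r\leq\frac32se^{1-s}$. In the first case $(1+\frac1{3s})r<2$. In the second, $1+x\leq e^x$ gives $r\leq\frac32$ and
\[
\big(1+\tfrac1{3s}\big)r\leq\tfrac32\big(s+\tfrac13\big)e^{1-s}\leq\tfrac32e^{1/3}<\tfrac52.
\]

\section{Asymptotics of solutions}\label{asym}
In this section constants may depend on the solution. We write $f\asymp g$ if $C^{-1}g\leq f\leq Cg$ on $[0,\infty)$, and $f\sim g$ if $f/g\to1$. Global solutions are considered first.

\begin{Theorem}\label{late}
Let $\Tm=\infty$.
\begin{itemize}
\item[(i)] If $\phi_\infty=3h^2$ with $h>0$, then for every $k$
\[
a\asymp e^{ht},\qquad|H-h|\leq Ce^{-2ht},\qquad\phi-\phi_\infty\asymp e^{-3ht},\qquad C^{-1}\leq e^{3ht}\rho\leq C(1+t).
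\]
If $k\leq0$, then also $H>h$ and $a\geq a_0e^{ht}$.
\item[(ii)] If $\phi_\infty=0$ and $k\leq0$, then
\[
a\asymp1+t,\qquad H\asymp(1+t)^{-1},\qquad\phi\asymp\rho\asymp(1+t)^{-2}.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
If $H$ is eventually positive, then \eqref{matter}, \eqref{energy} and \eqref{phidot} give
\begin{equation}\label{tails}
N\leq a^3\rho\leq C(1+t),\qquad\phi(t)-\phi_\infty=\nu\int_t^\infty a^{-3}.
\end{equation}

(i) Since $a^{-3}$ is integrable, $a$ is unbounded. So there is a time at which $H>0$ and $a^2>2/h^2$. By \eqref{constraint}, $H^2>h^2-a^{-2}$, hence $H>h/\sqrt2$ from that time on. We now argue as in~\cite{CP}. The function $a$ grows at least exponentially, so by \eqref{tails}
\[
H^2-h^2=\tfrac13(\rho+\phi-\phi_\infty)-ka^{-2}
\]
decays exponentially. Thus $H-h$ is integrable and $a\asymp e^{ht}$. Inserting this in \eqref{tails} and in the last identity gives the other estimates. The claim for $k\leq0$ follows from Theorem~\ref{main}(iv).

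(ii) Here $H>0$ and $\phi>0$ throughout, so any time can serve as the initial time. Theorem~\ref{blow} then gives $\phi a^2\dot a\geq\sigma N$. Theorem~\ref{global}(ii) gives $\phi a^2<9\ell^2$, since otherwise $\phi_\infty>0$. Hence $\dot a\geq\sigma N/(9\ell^2)$. Now \eqref{tails} shows that $\rho a^2$ is bounded, and so is $3\dot a^2=(\rho+\phi)a^2-3k$. Thus $\dot a\asymp1$, which gives the rates for $a$ and $H$. The rate for $\phi$ and the upper bound on $\rho$ follow from \eqref{tails}. The lower bound on $\rho=E/a^4$ follows from $\dot E\geq\nu a$.
\end{proof}

For $k\leq0$ these estimates imply those of~\cite[Theorem~4.1]{CP}, where in case (ii) $a$ is only placed between $\sqrt{1+t}$ and a stretched exponential. For $k=1$ that theorem assumes $\phi_\infty>\phi_m$ and states (i) with $\phi_\infty-\phi_m$ in place of $\phi_\infty$. The lower bounds on $H$ and $a$ do hold in that form, by Theorem~\ref{main}(iv). The replacement cannot be made in their upper bounds, because $H\to\sqrt{\phi_\infty/3}$.

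We turn to solutions with a finite lifespan.

\begin{Theorem}\label{crunch}
Let $k\in\{-1,0,1\}$ and $\Tm<\infty$. There is $\lambda>0$ such that, as $s=\Tm-t\to0^+$,
\[
a\sim\sqrt{2\lambda s},\qquad H\sim-\frac1{2s},\qquad\rho\sim\frac3{4s^2},\qquad\phi\sim-\frac{\nu}{\lambda\sqrt{2\lambda s}}.
\]
Moreover $R_{\alpha\beta}R^{\alpha\beta}\to\infty$, where $R_{\alpha\beta}$ is the Ricci tensor, so there is a curvature singularity at $\Tm$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{main}(ii) and (\ref{key}a), $a$ is concave near $\Tm$. Since $\inf a=0$, it decreases to $0$ on some interval $[t_1,\Tm)$. On that interval \eqref{matter} and \eqref{energy} give
\[
\dot E\leq\nu a,\qquad\frac d{dt}(E-Na)=(aM-N)\dot a+\nu a>0.
\]
So $E-Na\geq0$ is bounded and strictly increasing, and $E$ tends to a limit $3\lambda^2$ with $\lambda>0$. Since $a$ decreases, $0\leq a(t)^3(\phi(t_1)-\phi(t))\leq\nu(t-t_1)$, whence $a^4\phi\to0$. By \eqref{constraint},
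\[
3(a\dot a)^2=E+a^4\phi-3ka^2\to3\lambda^2.
\]
Thus $a\dot a\to-\lambda$ and $a^2\sim2\lambda s$. The other rates follow from $H=a\dot a/a^2$, $\rho=E/a^4$ and \eqref{phidot}.

Finally, the Einstein tensor has diagonal entries $\rho+\phi,\ \cP-\phi,\ \cP-\phi,\ \cP-\phi$ in the comoving orthonormal frame, and its square equals that of the Ricci tensor. Hence
\[
R_{\alpha\beta}R^{\alpha\beta}=(\rho+\phi)^2+3(\cP-\phi)^2\to\infty.\qedhere
\]
\end{proof}

These rates imply all the two-sided bounds of~\cite[Theorem~4.2]{CP}. They agree with the behavior of a radiation fluid found in~\cite{ACMS}. The linear growth in Theorem~\ref{late}(ii) is that of the self-similar fluid solutions in the same paper.

We close with the cosmological consequence drawn in~\cite[Corollary~4.3]{CP}, which follows by the same argument.

\begin{Corollary}
Let $k\leq0$ and $3\sigma/H_0<\phi_0/\rho_0<1/2$. Then the solution is global and expanding, with $\ddot a<0$ for small times and $\ddot a>0$ for all large times.
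\end{Corollary}

\begin{proof}
Since $\rho_0\geq N/a_0^3$, Theorem~\ref{global}(i) gives $\Tm=\infty$ and $\phi_\infty>0$. By \eqref{ray}, $3\ddot a/a$ is initially at most $\phi_0-\rho_0/2<0$. By Theorem~\ref{late}(i) and $0\leq3\cP\leq\rho$, it tends to $\phi_\infty$, and $H>0$ throughout.
\end{proof}

\end{document}
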